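\documentclass{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\seq}{\rightarrow}
\newcommand{\impl}{\supset}
\newcommand{\qc}[1]{\|#1\|_{\mathrm q}}
\newcommand{\ACI}{\mathrm{ACI}}
\newcommand{\suc}{\triangleright}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfc}{\mathsf c}

\begin{document}
\begin{frontmatter}
\title{Optimal Introduction of Cuts with Quantifier Alternations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present a polynomial-time method that introduces cuts with any number of quantifier alternations into cut-free proofs of classical first-order logic. With $\Pi_k$-cuts it reduces the number of instantiations of quantifier blocks in \emph{every} proof from $h$ to the $k$-fold iterated logarithm of $h$, and with unrestricted cuts to $\log^* h$. This holds up to a factor $O(k)$, respectively $O(1)$, and one instantiation per end-formula. We prove matching lower bounds for every end-sequent and every $k$. On a suitable family of proofs the method also compresses proof length $k$-fold exponentially, and non-elementarily if $k$ is unbounded.
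\end{abstract}
\end{frontmatter}

\section{Introduction}

Gentzen's cut-elimination~\cite{Gentzen} removes the lemmas from a proof, and by the results of Statman~\cite{Statman} and Orevkov~\cite{Orevkov} it may make the proof non-elementarily longer. Cut-introduction tries to go the other way: from a cut-free proof it computes lemmas that abbreviate it.

Hetzl, Leitsch, Reis and Weller~\cite{HLRW} gave an algorithm that introduces $\Pi_1$-cuts. They exhibited a sequence of proofs on which it achieves an exponential compression, both of the number of quantifier instantiations (the \emph{quantifier complexity}) and of the length. Anything beyond one exponential requires cuts with alternating quantifiers, and they left this extension open.

In this paper we carry out the extension and determine how much it can gain in quantifier complexity. Write $\lg^k$ for the $k$-fold iterated logarithm, and count the instantiation of a block of quantifiers as one inference. Let $\forall\bar x\,F\seq$ be any valid sequent with $F$ quantifier-free, and let $h$ be the size of its smallest Herbrand-sequent. We show that the least quantifier complexity of a proof of this sequent is
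\[
\Theta(k\cdot\lg^k h)\quad\text{with $\Pi_k$-cuts, for }1\le k\le\log^*h,
\qquad\qquad
\Theta(\log^*h)\quad\text{with arbitrary cuts.}
\]
The constants are absolute, so they depend neither on $k$ nor on $F$ nor on the signature. A proof attaining the bound can be computed in polynomial time from a cut-free proof with $h$ instances.

The method of~\cite{HLRW} has been extended to blocks of universal quantifiers and to equality~\cite{HLRTW,EHLRW}. Closest to our aim is the work of Leitsch and Lettmann~\cite{LL}. They introduce a single $\Pi_2$-cut, obtain an exponential compression on a sequence of examples, and show that some $\Pi_2$-grammars are not realized by any cut formula. We know of no earlier cut-introduction algorithm with a super-exponential compression. Eberhard and Hetzl~\cite{EH} construct proofs on which $\Pi_1$-cuts with single quantifiers save only a polynomial amount. With blocks, the case $k=1$ of our upper bound is a simple doubling argument which we do not claim as new; see~\cite{Ebner} for the corresponding vectorial grammars.

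Our tools come from the study of the complexity of cut-elimination. The relation between alternations and the height of the tower of exponentials has been analysed by Zhang~\cite{Zhang}, Gerhardy~\cite{Gerhardy} and Buss~\cite{BussLower,BussSitu}. Moser and Zach~\cite{MZ} bound Herbrand complexity in terms of the number of critical formulas alone. Our lower bounds refine these arguments by counting inferences separately for each rank. The idea behind our upper bound is the Gentzen--Solovay jump formula (see~\cite{BussLower}), together with the copycat strategies of game semantics (see e.g.~\cite{BP}). In that literature the speed-up is obtained for specially designed sequents. What is new here is that it can be realized, at the exact rank and without equality, in every sequent.

Section~\ref{sec.example} illustrates the idea. Section~\ref{sec.infra} fixes the calculus and proves the lower bounds. Section~\ref{sec.schema} constructs one schematic proof with cuts, and Section~\ref{sec.canonical} shows that every Herbrand-sequent provides formulas which fit into it. Section~\ref{sec.method} assembles the method and contains the main theorems.

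The results go beyond~\cite{HLRW} and its successors in four respects:
(1) the cuts may have any number of alternations;
(2) the compression of quantifier complexity holds for every input, is computed in polynomial time and is optimal (Theorem~\ref{thm.main});
(3) the compression of length rises from exponential to $k$-fold exponential and to non-elementary (Theorem~\ref{thm.length});
(4) on the sequence of~\cite{HLRW} itself, quantifier complexity is compressed non-elementarily even without blocks (Theorem~\ref{thm.single}).
As in~\cite{HLRW}, the result on length concerns a particular family. This cannot be avoided, since some proofs cannot be shortened by more than a constant factor (Remark~\ref{rem.limits}).

\section{A Motivating Example}\label{sec.example}

Suppose that $F(\tau_1),\dots,F(\tau_h)\seq$ is a tautology and $h=2^{2^n}$. For a tuple $X=(x_1,\dots,x_h)$ let $G_e(X)$ be the quantifier-free formula saying that one of the first $2^e$ entries of $X$ falsifies $F$. One instance of $\forall x\,F$ proves $\forall X\,\neg G_0(X)$, and two instances of $\forall X\,\neg G_e(X)$ prove $\forall X\,\neg G_{e+1}(X)$. Since $G_{2^n}(\tau_1,\dots,\tau_h)$ is a tautology, $\Pi_1$-cuts refute $\forall x\,F$ with $O(\log h)$ instantiations.

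These steps are all alike, and so they can be compressed in turn. Consider the $\Pi_2$-formulas
\[
L_i\ =\ \forall X\,\exists Y\bigwedge_{e\le 2^n-2^i}\bigl(G_{e+2^i}(X)\impl G_e(Y)\bigr).
\]
Two witnesses for $Y$ suffice to prove $L_0$: the odd-numbered and the even-numbered entries of $X$, padded arbitrarily. Using $L_i$ twice gives $L_{i+1}$. Finally $L_n$, applied to $(\tau_1,\dots,\tau_h)$, yields a counterexample to $F$. This takes $O(\log\log h)$ instantiations.

We will repeat this step any number of times, paying one alternation for each logarithm.

\section{Proof-Theoretic Infrastructure}\label{sec.infra}

\subsection{Proofs and Herbrand-Sequents}

As in~\cite{HLRW} we use $\mathbf{G3c}$ with context-sharing cut~\cite{TS}. Axioms are atomic, and $\top$ abbreviates $\neg\bot$. The inferences $\forall_{\mathrm l},\exists_{\mathrm r}$ are \emph{weak}, and $\forall_{\mathrm r},\exists_{\mathrm l}$ are \emph{strong}. A quantifier inference removes a maximal block of like quantifiers. Allowing parts of blocks would save nothing, because a weak inference can be postponed until its block is complete and a strong one can be completed at once. We write $|\pi|$ for the number of inferences of $\pi$ and $\qc\pi$ for the number of its weak inferences.

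The \emph{rank} of a formula is the nesting depth of its maximal blocks. A \emph{$k$-proof} is a proof whose cut formulas are prenex and of rank at most $k$. An \emph{$\infty$-proof} may contain arbitrary cuts. The $k$-proofs that we construct have only $\Pi_k$-cuts.

\begin{definition}
A \emph{$\Sigma_1$-sequent} $S$ has formulas $\forall\bar x\,F_i$ in the antecedent and $\exists\bar x\,F_i$ in the succedent, where the $F_i$ are quantifier-free and the blocks may be empty. A \emph{Herbrand-sequent} $H$ of $S$ is a tautology obtained by replacing each quantified formula by finitely many instances. We write $|H|$ for the number of these instances and $q(H)$ for the number of formulas that have at least one.
\end{definition}

Throughout, $S$ is a valid $\Sigma_1$-sequent that needs at least one instance. If all cuts of a proof $\pi$ of $S$ are quantifier-free, then the instances in $\pi$ form a Herbrand-sequent $H$ with $|H|\le\qc\pi$. Deleting the quantifier inferences from $\pi$ gives a propositional proof of $H$.

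Let $2_0(x)=x$, $2_{j+1}(x)=2^{2_j(x)}$ and $\lg x=\max(1,\lceil\log_2x\rceil)$. For positive integers, $\lg^jh\le x$ iff $h\le2_j(x)$. Let $\log^*h$ be the least $j\ge1$ with $\lg^jh=1$.

\begin{definition}
For $k\in\{1,2,\dots,\infty\}$ let $\lambda_k(h)=\min\{\,j\cdot\lg^jh\mid 1\le j\le k,\ j\text{ finite}\,\}$.
\end{definition}

\begin{lemma}\label{lem.lambda}
If $\kappa=\min(k,\log^*h)$, then $\frac34\,\kappa\lg^\kappa h\le\lambda_k(h)\le\kappa\lg^\kappa h$.
\end{lemma}
\begin{proof}
From $j=\log^*h$ on, the terms $j\lg^jh$ increase. For $x\ge2$ we have $\lg x\le\frac23x$. So for $j<\log^*h$, passing from $j$ to $j+1$ multiplies the term by at most $\frac23\cdot\frac{j+1}j$. This is $\frac43$ for $j=1$ and at most $1$ afterwards.
\end{proof}

\subsection{The Cost of Cut-Elimination}

In this subsection we read sequents as multisets and let every rule keep its principal formula in the premises. Every proof can be put in this form without changing its inferences. Weakening, contraction and substitution then need no new inferences, and every formula occurrence has a unique origin. Eigenvariables are renamed whenever necessary. Let $w_r(\pi)$ be the number of weak inferences of $\pi$ whose principal formula has rank $r$.

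\begin{lemma}\label{lem.elim}
Let $r\ge1$. Suppose that all cut formulas of $\pi$ have rank at most $r$, and that those of rank $r$ begin with a quantifier. Then there is a proof $\pi'$ of the same sequent with cuts of rank less than $r$ such that
\[
w_r(\pi')<2^{w_r(\pi)}\qquad\text{and}\qquad w_s(\pi')\le2^{w_r(\pi)}\,w_s(\pi)\quad\text{for }s\ne r .
\]
If the cuts of $\pi$ are prenex, so are those of $\pi'$.
\end{lemma}
\begin{proof}
We use induction on $\pi$. If the last inference is not a cut of rank $r$, we apply it to the transformed premises. The bounds follow from $2^a<2^{a+1}$ and $(2^a-1)+(2^b-1)<2^{a+b}$.

Otherwise, by duality, $\pi$ ends in a cut on $\forall\bar x\,A$. Let $\pi_1$ prove $\Gamma\seq\Delta,\forall\bar x\,A$, let $\pi_2$ prove $\forall\bar x\,A,\Gamma\seq\Delta$, and put $a=w_r(\pi_1)$ and $b=w_r(\pi_2)$. For any $\bar t$, inversion turns $\pi_1'$ into a proof of $\Gamma\seq\Delta,A(\bar t)$ without new inferences: substitute $\bar t$ for the eigenvariables of the strong inferences on the cut formula, and delete these inferences.

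In $\pi_2'$ the cut formula is instantiated $m\le w_r(\pi_2')<2^b$ times. Replace each of these inferences by a cut on its instance $A(\bar t)$, using a copy of the inverted $\pi_1'$. Then $\forall\bar x\,A$ is no longer used and can be deleted. The resulting proof satisfies
\[
w_r(\pi')\le m(2^a-1)+(2^b-1)<2^{a+b},\qquad
w_s(\pi')\le m\,2^aw_s(\pi_1)+2^bw_s(\pi_2)\le2^{a+b}w_s(\pi).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop.lower}
Let $k\in\{1,2,\dots,\infty\}$. If $S$ has a $k$-proof $\pi$ with $\qc\pi=l$, then $S$ has a Herbrand-sequent $H$ with $q(H)\le l$ and $\lambda_k(|H|)\le16\,l$.
\end{proposition}
\begin{proof}
None of the transformations below instantiates an end-formula that was not instantiated before. This gives $q(H)\le l$.

\emph{Finite $k$.} Let $I$ be a weak inference of rank $r\ge3$. Strong inferences on its auxiliary formula produce formulas of rank $r-2\ge1$. Call the weak inferences on these formulas the \emph{children} of $I$. If $I$ has no child, then none of these formulas contributes to an axiom, so $I$ and those strong inferences can be deleted. We may therefore assume that every such $I$ has a child. An inference has at most one parent, so $w_r\le w_{r-2}$. Hence $\lceil r/2\rceil w_r\le l$ for all $r$.

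Let $j\le k$ be the largest rank with $w_j>0$. Then $j\le2l$. Put $a=\lceil2l/j\rceil$. For $r=j+1-i$ with $1\le i\le j$ we have $ri\ge j$, and so $w_r\le2l/r\le ai$.

Apply Lemma~\ref{lem.elim} for $r=k,k-1,\dots,1$. The rounds with $r>j$ increase none of the counts. Define
\[
\mu_1=1,\qquad b_i=\mu_i\,a\,i,\qquad\mu_{i+1}=\mu_i\,2^{b_i}.
\]
By induction on $i$, at the start of the round $r=j+1-i$ each count $w_s$ with $s\le r$ has been multiplied by at most $\mu_i$. In particular, there are then at most $b_i$ weak inferences of rank $r$. Now $b_{i+1}\le2b_i2^{b_i}\le2^{2b_i}$, so $4b_{i+1}\le2^{4b_i}$. After the last round all cuts are quantifier-free, and we obtain $H$ with $|H|<2^{b_j}\le2_j(4a)$. Therefore
\[
\lambda_k(|H|)\le j\cdot4a\le8l+4j\le16\,l .
\]

\emph{The case $k=\infty$.} We use two further transformations of a proof with $W$ weak inferences.

\emph{Pruning.} An occurrence of a block in a cut formula is weak in exactly one premise of the cut. If no weak inference is applied to it there, replace the subformula that it governs by $\top$ (for $\forall$) or $\bot$ (for $\exists$). In the other premise, the conclusion of any strong inference on it becomes trivial. Repeating this adds no weak inferences and leaves at most $W$ blocks in all cut formulas together.

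\emph{Splitting.} Let $B_1,\dots,B_m$ be the maximal quantified subformula occurrences of a cut formula $A$. Replace the cut by a complete binary tree of cuts on $B_1,\dots,B_m$. At each of the $2^m$ leaves, cut on the quantifier-free formula obtained from $A$ by replacing $B_i$ with $\top$ if $B_i$ is in the antecedent of the leaf, and with $\bot$ otherwise. Both old premises can be adapted without new weak inferences. Indeed, if an inference on the replaced occurrence of $B_i$ acts on the side of the new copy of $B_i$, we apply it to that copy. If it acts on the other side, its conclusion is now trivial. Splitting all cuts of a pruned proof, topmost cuts first, multiplies $W$ by at most $2^W$.

After splitting, Lemma~\ref{lem.elim} applies. It lowers the maximal cut rank and again increases the number of weak inferences at most by the map $W\mapsto W2^W\le2_2(W)$. After the first pruning the maximal rank is at most $l$. So at most $l$ rounds of pruning, splitting and elimination give $|H|\le2_{4l}(l)$. Hence $\lambda_\infty(|H|)\le\log^*|H|\le5l$.
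\end{proof}

\section{A Schematic Proof}\label{sec.schema}

Fix $k,n\ge1$. We use binary predicate symbols $R,D$, unary predicate symbols $Z_0,\dots,Z_n$, unary function symbols $\sfg$ and $\sff_i,\sff'_i$ for $0\le i\le n$, and a constant $\sfc$. We abbreviate $R(s,v)$ as $Y_0(s,v)$, and $Z_{i-1}(v)$ as $Y_i(s,v)$ for $i\ge1$.

\begin{definition}
The sequent $U_{k,n}$ has an empty succedent. Its antecedent consists of the universal closures of the following formulas, for $0\le i\le n$:
\begin{align}
&\neg\bigl(R(x_0,x_1)\land\dots\land R(x_{k-1},x_k)\bigr),\tag{U1}\\
&Z_i(s)\impl D(s,\sff_is)\lor D(s,\sff_i's),\tag{U2}\\
&Z_i(s)\land D(s,v)\impl Y_i(s,v),\tag{U3}\\
&Z_i(s)\land D(s,v)\land R(v,t)\land\neg R(s,t)\impl Y_i(s,\sfg t)\land\bigl(R(\sfg t,u)\impl R(s,u)\lor R(t,u)\bigr),\tag{U4}\\
&Z_n(\sfc)\land\bigl(R(\sfc,y)\impl Z_0(y)\bigr).\tag{U5}
\end{align}
\end{definition}

Think of $R$ as the moves of a game in which a player who cannot move loses. By (U1), plays have fewer than $k$ moves, so the set $K$ of losing positions is definable with $k-1$ quantifiers. Formulas (U2)--(U4) will show that no $Z_i$ meets $K$, and this contradicts (U5). Formally, let
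\[
M_0(x_0)=\top,\qquad M_{d+1}(x_0,\dots,x_{d+1})=\neg\bigl(R(x_0,x_1)\land M_d(x_1,\dots,x_{d+1})\bigr).
\]
For an atom $P(y)$ define the prenex formulas
\begin{align*}
K(x)&=\forall x_1\exists x_2\cdots Qx_{k-1}\;M_{k-1}(x,x_1,\dots,x_{k-1}),\\
N[P]&=\forall y\,\exists x_1\forall x_2\cdots Q'x_{k-1}\;\neg\bigl(P(y)\land M_{k-1}(y,x_1,\dots,x_{k-1})\bigr).
\end{align*}
Both are $\Pi_k$, and $N[P]$ says that no element of $P$ is in $K$. In the rest of this section the antecedent of $U_{k,n}$ is tacitly present in all sequents.

\begin{lemma}\label{lem.rules}
Each of the following is derivable with $\Pi_k$-cuts and $O(k)$ inferences. In (b) and (d), $y$ must not occur in the conclusion.
\begin{enumerate}
\item[(a)] $N[P],P(t),K(t)\seq$.
\item[(b)] From $P(y),K(y),\Gamma\seq\Delta$ infer $\Gamma\seq\Delta,N[P]$.
\item[(c)] $K(x),R(x,y),K(y)\seq$.
\item[(d)] From $R(x,y),K(y),\Gamma\seq\Delta$ infer $\Gamma\seq\Delta,K(x)$.
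\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that two prenex formulas of a sequent are such that, of any two corresponding quantifiers, one is strong and the other weak. By \emph{copying} we mean removing these quantifiers in pairs: first the strong one, then the weak one with the eigenvariable just obtained.

For (a), instantiate $y$ by $t$ and copy. This leaves $\neg(P(t)\land M),P(t),M\seq$ for a formula $M$ of size $O(k)$.

For (b), let $A$ be the result of removing $\forall y$ from $N[P]$. Copying proves $\seq A,K(y)$. Removing the prefix of $A$ in any way proves $\seq A,P(y)$. Two cuts with the premise give $\Gamma\seq\Delta,A$, and $\forall_{\mathrm r}$ concludes.

For (c) and (d) we derive $K(x)\seq N[R(x,\cdot)]$ and its converse. Up to renaming, $N[R(x,\cdot)]$ is
\[
\forall x_1\exists x_2\cdots Q''x_k\;M_k(x,x_1,\dots,x_k).
\]
Copy the first $k-1$ quantifiers, remove the last one in any way, and instantiate (U1) with the sequence $x,x_1,\dots,x_k$ so obtained. The two matrices have the same $k-1$ outer layers $\neg(R(x_i,x_{i+1})\land\cdot\,)$, where $x_0=x$. Each layer is removed from both by a bounded number of inferences, which leave $R(x_i,x_{i+1})$ in the antecedent. It remains to compare $\top$ with $\neg(R(x_{k-1},x_k)\land\top)$. One direction is trivial and the other follows from the instance of (U1). Now (c) and (d) follow from (a) and (b) by a cut.
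\end{proof}

\begin{proposition}\label{prop.schema}
$U_{k,n}$ has a proof $\sigma_{k,n}$ with $\Pi_k$-cuts and $O(kn)$ inferences, even if every quantifier is counted separately. It can be computed in time polynomial in $k$ and $n$.
\end{proposition}
\begin{proof}
We cut successively on $N[Z_0],\dots,N[Z_n]$. Each of these formulas remains in the context once it has been proved.

To prove $N[Z_i]$ it suffices, by (b), to refute $Z_i(s),K(s)$ for a new variable $s$. In this context $Y_i(s,w),K(w)\seq$ is derivable for every term $w$. For $i=0$ this is (c), and for $i\ge1$ it is (a) applied to $N[Z_{i-1}]$. By (d) and a cut on $K(w)$ we obtain:
\begin{quote}
$(*)$\quad given $Y_i(s,w)$, we may assume $R(w,y)$ and $K(y)$ for a new variable $y$.
\end{quote}
By (U2) there are two cases, each of which provides a term $v$ with $D(s,v)$. By (U3) and $(*)$ we get $t$ with $R(v,t)$ and $K(t)$. If $R(s,t)$ holds, (c) closes the branch. Otherwise (U4) gives $Y_i(s,\sfg t)$, and $(*)$ gives $u$ with $R(\sfg t,u)$ and $K(u)$. A second instance of (U4) gives $R(s,u)$ or $R(t,u)$, and (c) closes both branches.

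Finally, (U5) gives $Z_n(\sfc)$, so (a) applied to $N[Z_n]$ refutes $K(\sfc)$. By (d) we get $y$ with $R(\sfc,y)$ and $K(y)$. By (U5) we have $Z_0(y)$, and (a) applied to $N[Z_0]$ closes the proof.

Each of these $n+2$ parts uses Lemma~\ref{lem.rules} a bounded number of times and has a bounded number of further inferences.
\end{proof}

\section{The Canonical Solution}\label{sec.canonical}

Let $F(\bar x)$ be quantifier-free, and let $\tau_1,\dots,\tau_h$ be tuples of terms such that $F(\tau_1),\dots,F(\tau_h)\seq$ is a tautology. Fix $k\ge1$ and put $E_i=\lg^ih$ and $n=E_k$. Note that $E_i\le2^{E_{i+1}}$. We will interpret the symbols of $U_{k,n}$ so that every instance of (U1)--(U5) follows from two instances of $F$.

\subsection{Positions}

\begin{definition}
For a sequence $p=(y_1,\dots,y_j)$ of natural numbers with $1\le j\le k$ let
\[
e_j=y_j,\qquad e_i=\min(y_i+2^{e_{i+1}},E_i)\quad(i<j).
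\]
We call $p$ a \emph{position} if $y_j\le E_j$ and, for all $i<j$, we have $y_i<E_i$ and $2^{e_{i+1}}$ divides $y_i$. Its \emph{weight} is $e(p)=e_1$. A position $t$ is a \emph{successor} of $p$, written $p\suc t$, if $t$ has length $i<j$ and last entry $y_i$.

Let $\cZ_0$ be the set of all positions with last entry $0$. For $1\le i\le n$ let $\cZ_i$ be the set of positions of length $k$ with last entry $i$.
\end{definition}

Thus a position describes nested binary searches. The search at level $i$ has reached the interval $[y_i,e_i]$, and the level above supplies the logarithm of its length. There are at most $k(E_1+1)^k$ positions, and all weights are at most $E_1$.

\begin{lemma}\label{lem.pos}
There are a map $f$, defined on all positions except $(0)$, a partial map $g$ on positions, and a position $c$ with the following properties.
\begin{enumerate}
\item $f$ is injective on each $\cZ_i\setminus\{(0)\}$, and $e(f(p))\in\{e(p),e(p)-1\}$. The map $g$ is injective and preserves weights.
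\item If $p\in\cZ_0\setminus\{(0)\}$, then $p\suc f(p)$. If $p\in\cZ_i$ with $i\ge1$, then $f(p)\in\cZ_{i-1}$.
\item If $f(p)\suc t$ but not $p\suc t$, then $g(t)$ is defined and has the same length and last entry as $f(p)$. Moreover, $g(t)\suc u$ implies $p\suc u$ or $t\suc u$.
\item $c\in\cZ_n$, $e(c)=E_1$, and all successors of $c$ are in $\cZ_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $p$ have a nonzero last entry. For length $1$ put $f((b+1))=(b)$, which lowers the weight by one. For $p=(y_1,\dots,y_{j-2},y,b+1)$ put
\[
f(p)=\begin{cases}
(y_1,\dots,y_{j-2},\,y+2^b,\,b)&\text{if }y+2^b<E_{j-1},\\
(y_1,\dots,y_{j-2},\,y,\,b)&\text{otherwise.}
\end{cases}
\]
In both cases $e_{j-1}$ is unchanged, so $f(p)$ is a position of the same weight. Since $2^{b+1}$ divides $y$, we can recover $p$ from $f(p)$.

Next let $p=(y_1,\dots,y_{j-1},0)$ with $j\ge2$. Then $p^+=(y_1,\dots,y_{j-2},y_{j-1}+1)$ has the same $e_{j-1}$ as $p$. So it is a position of the same weight, and all its successors are successors of $p$. Put $f(p)=f(p^+)$. This position has length $j-1$ and last entry $y_{j-1}$. As $p\mapsto p^+$ is injective, we have proved~2 and the part of~1 that concerns $f$.

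The map $g$ is defined on the positions $t=(z_1,\dots,z_{i-1},m)$ with $i<k$ and $0<m<E_i$. Let $2^b$ be the largest power of two dividing $m$, and put
\[
g(t)=(z_1,\dots,z_{i-1},\,m-2^b,\,b).
\]
We have $2^b<E_i\le2^{E_{i+1}}$, and $e_i=m$ is unchanged. So $g(t)$ is a position of the same weight, and it determines $t$.

For~3, let $p'$ be $p$ if the last entry of $p$ is nonzero, and $p^+$ otherwise. Then $t$ is a successor of $f(p')=f(p)$ but not of $p'$. This forces
\[
p'=(y_1,\dots,y_{j-2},y,b+1),\qquad f(p)=(y_1,\dots,y_{j-2},y+2^b,b),\qquad t=(z_1,\dots,z_{j-2},y+2^b)
\]
for some $j\ge2$, with $y+2^b<E_{j-1}$. Since $2^{b+1}$ divides $y$, we get $g(t)=(z_1,\dots,z_{j-2},y,b)$. Its successors of length $j-1$ are successors of $p'$, hence of $p$. Its shorter successors are successors of $t$.

For~4, take $c=(0,\dots,0,n)$ of length $k$. Downward induction gives $e_i=E_i$ for all $i$.
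\end{proof}

\subsection{Codes}

The formulas of $U_{k,n}$ have to speak about positions, although the language of $F$ need contain neither equality nor numerals. We record a position by the place at which a counterexample to $F$ is stored.

A \emph{code} $X$ has one \emph{slot} for each position $p$. This slot is a list $X_{p,1},\dots,X_{p,2^{e(p)}}$ of tuples of terms, each as long as $\bar x$. Define
\[
T_p(X)=\bigwedge_jF(X_{p,j}),\qquad[p](X)=\neg T_p(X)\land\bigwedge_{p'\ne p}T_{p'}(X).
\]
We read $[p](X)$ as ``$X$ represents $p$''. A code represents at most one position.

\begin{definition}
The \emph{canonical solution} translates each variable into a code made of new variables, and each quantifier into the corresponding block. Predicate symbols are translated as follows:
\begin{gather*}
R(X,X')=\bigvee_{p\suc t}\bigl([p](X)\land[t](X')\bigr),\qquad
Z_i(X)=\bigvee_{p\in\cZ_i}[p](X),\\
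D(X,X')=\bigvee_{p\ne(0)}\bigl([p](X)\land[f(p)](X')\bigr).
\end{gather*}
Function symbols are translated into the following operations on codes, where every entry not mentioned is $\tau_1$.
\begin{itemize}
\item Slot $c$ of $\sfc$ begins with $\tau_1,\dots,\tau_h$.
\item If $g(t)$ is defined, slot $g(t)$ of $\sfg X$ is slot $t$ of $X$.
\item If $p\in\cZ_i\setminus\{(0)\}$, slot $f(p)$ of $\sff_iX$ consists of the first $2^{e(f(p))}$ entries of slot $p$ of $X$, and slot $f(p)$ of $\sff_i'X$ consists of the last $2^{e(f(p))}$ entries.
\end{itemize}
\end{definition}

These operations are well defined by parts 1 and 4 of Lemma~\ref{lem.pos}. The translation commutes with substitution and preserves the rank of $K(x)$ and $N[P]$.

\begin{proposition}\label{prop.canonical}
The translation of any instance of (U1)--(U5) is a propositional consequence of $F(\tau_1)$ and at most one further instance of $F$. If $k\le\log^*h$, then proofs of these consequences for the instances in $\sigma_{k,n}$, with quantifier-free cuts, can be computed in polynomial time from a propositional proof of $F(\tau_1),\dots,F(\tau_h)\seq$.
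\end{proposition}
\begin{proof}
Assume $F(\tau_1)$. Then $T_p$ holds for every slot filled with $\tau_1$, and we obtain:
\begin{enumerate}
\item[(i)] $[p](X)\impl[f(p)](\sff_iX)\lor[f(p)](\sff_i'X)$ for $p\in\cZ_i\setminus\{(0)\}$, because the two parts cover slot $p$;
\item[(ii)] $[t](X)\impl[g(t)](\sfg X)$ whenever $g(t)$ is defined;
\item[(iii)] $[c](\sfc)$, by the given tautology.
\end{enumerate}
Slot $(0)$ has a single entry, so we also have:
\begin{enumerate}
\item[(iv)] $F(X_{(0),1})\impl\neg[(0)](X)$.
\end{enumerate}
Now (U1) holds because successors are strictly shorter. (U2) follows from (i), together with (iv) if $i=0$; this is the only use of a further instance of $F$. (U3) is part~2 of Lemma~\ref{lem.pos}. (U4) follows from (ii) and parts 2 and 3, since membership in $\cZ_{i-1}$ and being a successor of $p$ depend only on length and last entry. (U5) follows from (iii) and part~4.

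Let $k\le\log^*h$, and let $m$ be the number of positions. Then $(m+1)^{k+5}=2^{O(k^2\lg^2h)}$, which is polynomial in $h$. A slot has at most $2h$ entries, so all codes and translated atoms have polynomial size. Statements (i), (ii) and (iv) only rearrange conjunctions, and (iii) uses the given proof once. So they have proofs of polynomial size, and so does the fact that a code represents at most one position.

An instance of (U1)--(U5) involves at most $k+5$ codes. Distinguish cases according to which position, if any, each of them represents. There are at most $(m+1)^{k+5}$ cases, and each determines the truth values of all translated atoms. By the argument above, each case either contradicts (i)--(iv) or makes the instance true.
\end{proof}

\section{The Method ACI}\label{sec.method}

For $k\in\{1,2,\dots,\infty\}$ we define the method $\ACI_k$ of \emph{alternating cut-introduction}. Here $C$ is a sufficiently large absolute constant.

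\begin{itemize}
\item[] Input: a cut-free proof $\pi$ of a $\Sigma_1$-sequent $S$, written with $m$ bits.
\item[(1)] Extract the Herbrand-sequent $H$. Let $h=|H|$, $\kappa=\min(k,\log^*h)$ and $n=\lg^\kappa h$.
\item[(2)] Let $F(\bar x)$ be the conjunction of the matrices of those end-formulas that are quantifier-free or instantiated in $H$. Their variables are renamed apart, and matrices from the succedent are negated. Form $\tau_1,\dots,\tau_h$ so that every instance in $H$ occurs in some $F(\tau_j)$.
\item[(3)] Translate $\sigma_{\kappa,n}$ by the canonical solution and complete it to a proof of $S$, as described below.
\item[(4)] Enumerate the $k$-proofs $\psi$ of $S$ that can be written with at most $\log_2m$ bits and satisfy $\qc\psi\le q(H)+C\lambda_k(h)$. Among these and the proof from step~(3), return one of least length.
\end{itemize}

Step~(4) has the purpose of the improvement of the canonical solution in~\cite{HLRW}. It is a plain exhaustive search and is needed only for Theorem~\ref{thm.length}.

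\subsection{Optimal Compression of Quantifier Complexity}

Let $Q_k(S)$ be the least value of $\qc\psi$ over all $k$-proofs $\psi$ of $S$. Let
\[
B_k(S)=\min\{\,q(H)+\lambda_k(|H|)\mid H\text{ is a Herbrand-sequent of }S\,\}.
\]

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ such that the following hold for all $k\in\{1,2,\dots,\infty\}$ and all $S$.
\begin{enumerate}
\item Given a cut-free proof of $S$ with Herbrand-sequent $H$, the method $\ACI_k$ computes in polynomial time a $k$-proof $\psi$ of $S$ with $\qc\psi\le q(H)+C\lambda_k(|H|)$. The polynomial does not depend on $k$.
\item $\frac1{17}B_k(S)\le Q_k(S)\le C\,B_k(S)$.
\end{enumerate}
In particular, let $S$ contain one quantified formula, and let its smallest Herbrand-sequent have size $h$. Then $Q_k(S)=\Theta(k\lg^kh)$ for $1\le k\le\log^*h$, and $Q_k(S)=\Theta(\log^*h)$ for $\log^*h\le k\le\infty$.
\end{theorem}
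\begin{proof}
The input yields a propositional proof of $F(\tau_1),\dots,F(\tau_h)\seq$ in polynomial time. The formula $\forall\bar x\,F$ is derived from the end-formulas with $q(H)$ weak inferences. We cut on it and instantiate it with $\tau_1$. It remains to refute $\forall\bar x\,F,F(\tau_1)$.

Translate $\sigma_{\kappa,n}$, and replace the antecedent of $U_{\kappa,n}$ by $\forall\bar x\,F,F(\tau_1)$ in every sequent. Atomic axioms become quantifier-free identities, which have propositional proofs of polynomial size. Each inference that instantiates one of (U1)--(U5) is replaced by a quantifier-free cut on the translated instance. By Proposition~\ref{prop.canonical}, the other premise of this cut has a proof of polynomial size with at most one weak inference. All remaining inferences stay correct, and all cuts are $\Pi_\kappa$.

By Proposition~\ref{prop.schema} the result has $q(H)+O(\kappa n)$ weak inferences, and $\kappa n\le\frac43\lambda_k(h)$ by Lemma~\ref{lem.lambda}. Step~(4) examines at most $2m$ strings and preserves the bound. This proves~1.

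Every Herbrand-sequent gives a cut-free proof, so the upper bound in~2 follows from~1. The lower bound is Proposition~\ref{prop.lower}. The last claim follows from Lemma~\ref{lem.lambda}, since $\lambda_k$ is monotone.
\end{proof}

\subsection{Non-Elementary Compression of Proof Length}

The canonical solution makes the propositional part of the proof large. The schematic proof itself is short, and the canonical solution shows that its cuts cannot be removed cheaply.

\begin{theorem}\label{thm.length}
Let $k\ge2$ and $n\ge1$. Every cut-free proof $\rho$ of $U_{k,n}$ satisfies $|\rho|\ge2_k(n)-1$. For all but finitely many pairs $(k,n)$, the method $\ACI_k$ applied to any such $\rho$ returns a $k$-proof of length $O(kn)$. For all but finitely many $k$, the method $\ACI_\infty$ applied to any cut-free proof of $U_{k,1}$ returns a proof of length $O(k)$.
\end{theorem}
\begin{proof}
Let $H$ be the Herbrand-sequent of $\rho$, and let $h=2_k(n)$, so that $\lg^kh=n$. With distinct constants $c_1,\dots,c_h$ put
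\[
F(x)=P(x)\land\neg\bigl(P(c_1)\land\dots\land P(c_h)\bigr),\qquad\tau_j=c_j .
\]
Translate $H$ by the canonical solution. The result is still a tautology. By Proposition~\ref{prop.canonical}, some set of at most $|H|+1$ instances of $F$ is therefore unsatisfiable. A set of instances that omits $F(c_j)$ is satisfied by making $P(c_j)$ the only false atom. Hence $|\rho|\ge|H|\ge2_k(n)-1$.

It follows that $\lg^k|H|\ge n$ and $\log^*|H|\ge k$. By Lemma~\ref{lem.lambda}, $\lambda_k(|H|)\ge\frac34kn$ and $\lambda_\infty(|H|)\ge\frac34k$. So if $C$ is large enough, $\sigma_{k,n}$ obeys the bound on weak inferences in step~(4), both for $\ACI_k$ and, when $n=1$, for $\ACI_\infty$.

The number of bits of $\sigma_{k,n}$ is polynomial in $k$ and $n$, whereas $\log_2m\ge2_{k-1}(n)-1$. Thus, with finitely many exceptions, $\sigma_{k,n}$ is among the proofs enumerated in step~(4), and the output is at most as long.
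\end{proof}

\begin{remark}\label{rem.limits}
Theorem~\ref{thm.main} has no analogue for length. The sequent $\forall x\,P(x)\seq P(c_1)\land\dots\land P(c_h)$ has a cut-free proof with $2h-1$ inferences. Any proof of it, with whatever cuts, must decompose the whole conjunction: a part that is never decomposed could be replaced by $\bot$. So at least $h-1$ inferences are needed.

The same sequent shows that, for arbitrary signatures, blocks are essential in Theorem~\ref{thm.main}. Cut-elimination only substitutes instance terms into each other, so every $c_j$ must itself be an instance term. Without blocks this takes $h$ weak inferences.
\end{remark}

\subsection{Cuts without Quantifier Blocks}

For unary function symbols a non-elementary compression is possible even if every quantifier is counted separately. The proof below is Orevkov's~\cite{Orevkov}, with his atomic relation replaced by one that is defined from $F$.

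\begin{theorem}\label{thm.single}
Suppose that $\forall x\,F\seq$ has a Herbrand-sequent whose terms are built from a constant $a$ by at most $d\ge1$ applications of the unary symbols $f_1,\dots,f_s$. Then it has a proof with at most $s+2^{O(\log^*d)}$ weak inferences, each acting on a single variable. If axioms $A\seq A$ are admitted for all formulas $A$, then $s+O(\log^*d)$ weak inferences suffice.
\end{theorem}
\begin{proof}
Let $\delta(x)$ be the least length of a word $w$ over $f_1,\dots,f_s$ with $|w|\le d$ and $\neg F(wx)$, and let $\delta(x)=\infty$ if there is none. Put $\nu(x)=\delta(a)-\delta(x)$. Any condition on finitely many values of $\delta$ is expressed by a quantifier-free formula. Let $V(x)$ express $\delta(x)\le\delta(a)\le d$. Let $J(x,y,z)$ express that $x,y,z$ satisfy $V$ and that $\nu(z)=\nu(y)+2^{\nu(x)}$. Define
\[
A_0(x)=V(x),\qquad A_{j+1}(x)=V(x)\land\forall y\,\bigl(A_j(y)\impl\exists z\,(A_j(z)\land J(x,y,z))\bigr).
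\]
By hypothesis $A_0(a)$ is a tautology.

Assume $V(y)$ and $F(y)$. Then a shortest word for $y$ has the form $wf_i$, and $\delta(f_iy)=\delta(y)-1$, because a shorter word for $f_iy$ would give a shorter one for $y$. Since $\nu(a)=0$, this means $J(a,y,f_iy)$. So $A_1(a)$ is derivable from $\forall x\,F$ with $s+1$ weak inferences. We cut on it once.

To derive $A_{j+2}(a)$, assume $A_{j+1}(y)$. From $A_1(a)$ we get $y'$ with $J(a,y,y')$, that is, $\nu(y')=\nu(y)+1$. It remains to show $A_{j+1}(y')$. Given $u$ with $A_j(u)$, two applications of $A_{j+1}(y)$ yield $z'$ and $z$ with $J(y,u,z')$, $J(y,z',z)$ and $A_j(z)$. Then $J(y',u,z)$ follows propositionally. This derivation has a bounded number of weak inferences and of axioms $A_j\seq A_j$.

Let $r=\log^*d+2$ and $z_r=a$. From $A_{j+1}(z_{j+1})$ and $A_j(a)$ we obtain $z_j$ with $A_j(z_j)$ and $J(z_{j+1},a,z_j)$. Hence $\nu(z_0)=2_r(0)>d$, which is propositionally impossible.

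Altogether there are $s+O(r)$ weak inferences and $O(r)$ non-atomic axioms. Each of these axioms can be derived from atomic ones with $2^{O(r)}$ weak inferences.
\end{proof}

For the sequents $Pa,\forall x\,(Px\impl Pfx)\seq Pf^{2^{n+1}}a$, the proofs constructed in~\cite{HLRW} have quantifier complexity $2(n+1)$. Theorem~\ref{thm.single} gives $2^{O(\log^*n)}$ in the same calculus and the same measure.

\section{Conclusion and Future Work}

We have extended cut-introduction to all levels of the quantifier hierarchy. A single schematic proof serves for all inputs, and a canonical solution always supplies its cut formulas. As a consequence, the least quantifier complexity of a sequent is determined, up to an absolute constant factor, by two numerical parameters of its Herbrand-sequents, at every cut rank.

Several questions remain. We have not determined the optimal bound when every quantifier is counted separately: Theorem~\ref{thm.single} is only an upper bound and covers only unary function symbols. The canonical solution has polynomial size, but it will usually increase the total length of a proof. For applications one would like to replace the exhaustive search of step~(4) by a method that finds small solutions of (U1)--(U5) when they exist. The higher-order recursion schemes of~\cite{AHL}, which describe the instances produced by arbitrary prenex cuts, may be a suitable starting point.

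\end{document}
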